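# The Gaussian robust CEO problem at and near the minimum sum rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Berger gave an achievable region for robust distributed source coding. In the quadratic Gaussian case, their inner and outer bounds do not meet even when the central decoder is optimal. We determine exactly which side distortions are achievable at the minimum sum rate, for any number of encoders and any positive noise variances. For two encoders we also determine the sum rate on an open set that includes points of positive excess rate, and an open piece of the boundary of the five-dimensional rate-distortion region. The Chen–Berger region is tight in all these two-encoder cases. The converse rests on a dimension-free noise-sensitivity inequality for efficient quantizers.

## 1. Problem and results

### 1.1 Model

Let $X,\xi_1,\dots,\xi_L$ be independent standard Gaussian vectors in $\mathbb R^n$. Encoder $i$ observes $X+\xi_i/\sqrt{s_i}$, where $0<s_i<\infty$, and sends a finite-valued function $C_i$ of this observation at rate $R_i$.

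A central decoder receives all messages and must reconstruct $X$ with per-letter mean squared error $D_0$. For each $G$ in a given family of disjoint nonempty sets of encoders, a side decoder receives $C_G=(C_i)_{i\in G}$ and must achieve distortion $D_G$. Achievability has the usual asymptotic meaning, and $R_{\rm sum}$ is the least achievable $\sum_iR_i$. Logarithms are natural.

The problem of Chen and Berger [1] has $L=2$ and side decoders $\{1\},\{2\}$. In that case $\mathcal Q$ denotes the set of achievable $(R_1,R_2,D_1,D_2,D_0)$.

Put
$$r_i(b)=-\tfrac12\log(1-b/s_i),\qquad \beta(b)=\frac b{1+b}.$$
Fix a central distortion $d^*\in\big((1+\sum_is_i)^{-1},1\big)$. Without side decoders, the minimum sum rate is [3–5]
$$R_{\rm CEO}=\tfrac12\log\frac1{d^*}+\sum_ir_i(b_i^*),\qquad b_i^*=(s_i-\omega)_+,$$
where $\omega>0$ is determined by $1+\sum_ib_i^*=1/d^*$. Put
$$b_G^*=\sum_{i\in G}b_i^*,\qquad \mu^*=\frac1{2d^*}+\frac1{2\omega (d^*)^2}.$$

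### 1.2 Previous results

The model is due to Ishwar et al. [2]. Chen and Berger [1, Theorem 1] gave a two-layer achievable region. They proved it tight when one encoder has unlimited rate, and in Gaussian cases where the constrained side decoders operate at their point-to-point limits.

They also studied $s_1=s_2$, $R_1=R_2=R_{\rm CEO}/2$, $D_0=d^*$ [1, §V-C]. Their outer bound there is
$$D_1+D_2\ge1+d^*,\qquad D_1,D_2\ge\sqrt{d^*}.\tag{1}$$
The best symmetric point of their inner bound is
$$D_1=D_2=D^*:=\frac{1+3d^*}{2(1+d^*)}.$$
For $d^*=1/2$, this leaves the optimal symmetric side distortion between $3/4$ and $5/6$.

Later work includes:

- a semicontinuity theorem applied to this problem [8];
- a high-resolution lattice scheme that beats the Gaussian Chen–Berger scheme when the observations coincide [9];
- exact results at the opposite extreme, where the smaller subsets of encoders are optimal [10];
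- exact results for related but different models [11, 12].

To my knowledge, the gap above has remained open.

### 1.3 New results

The first result is a distributed Gaussian counterpart of Ahlswede's no-excess-rate theorem [7].

**Theorem 1.** Let $D_0=d^*$ and $D_G\in(0,1]$. Then $R_{\rm sum}=R_{\rm CEO}$ if and only if
$$\sum_G\frac{1-D_G}{\beta(b_G^*)}\le1,\tag{2}$$
with the conventions $0/0=0$ and $x/0=\infty$ for $x>0$.

For two symmetric encoders, (2) reads
$$D_1+D_2\ge 1+\frac{2d^*}{1+d^*}=2D^*.$$
Thus the answer in the example is $5/6$. The condition does not depend on the noise variance, whereas with noiseless observations it is $D_1+D_2\ge1+d^*$ [6]. So the no-excess-rate region is discontinuous at zero noise.

The second result allows excess rate. Let $L=2$. For $0\le b_i<s_i$, define
$$z_1(b)=\Big(r_1(b_1)+\tfrac12\log(1+b_1),\ \ r_2(b_2)+\tfrac12\log\tfrac{1+b_1+b_2}{1+b_1},\ \ \tfrac1{1+b_1},\ \ 1,\ \ \tfrac1{1+b_1+b_2}\Big),$$
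and define $z_2(b)$ by exchanging the roles of the encoders. These are the Gaussian points of [1, Theorem 1] in which one encoder is unbinned and the other uses Wyner–Ziv coding. Let $\mathcal S$ be the set of all these points, and let $\mathcal T$ be the closure of $\operatorname{conv}\mathcal S+\mathbb R_+^5$. Then $\mathcal T\subseteq\mathcal Q$.

**Theorem 2.** Suppose $b_1^*,b_2^*>0$. There is $\varepsilon>0$, depending only on $s_1,s_2,d^*$, with the following property. If $i\in\{1,2\}$ and
$$0\le\mu_1,\mu_2\le\varepsilon,\qquad|\mu_0-\mu^*|\le\varepsilon,\qquad0\le\nu\le\varepsilon\min(\mu_1,\mu_2),$$
then the functional
$$\mathcal L=R_1+R_2+\nu R_i+\mu_1D_1+\mu_2D_2+\mu_0D_0$$
satisfies $\inf_{\mathcal Q}\mathcal L=\inf_{\mathcal S}\mathcal L$.

**Corollary 3.** Suppose $L=2$ and $b_1^*,b_2^*>0$.

**(a)** Every triple $(D_1,D_2,d^*)$ satisfying (2) has a neighbourhood in $\mathbb R^3$ on which $R_{\rm sum}$ equals the least sum rate in $\mathcal T$.

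**(b)** Let $s_1=s_2=s$. For all $D<D^*$ sufficiently close to $D^*$, the minimum sum rate at distortions $(D,D,d^*)$ is
$$R_{\rm sum}=\tfrac12\log\frac{s^2}{d^*(s-b_1)(s-b_2)}>R_{\rm CEO},\qquad b_1=\frac1{2D-1}-1,\quad b_2=\frac1{d^*}-\frac1{2D-1}.$$
Moreover, $\mathcal Q$ and $\mathcal T$ coincide in an $\mathbb R^5$-neighbourhood of the boundary point $(R_{\rm sum}/2,R_{\rm sum}/2,D,D,d^*)$. All five constraints have positive multipliers at this point.

**(c)** If a point of $\mathcal Q$ has $D_0=d^*$, $R_1+R_2=R_{\rm CEO}$, $D_1,D_2\le1$ and equality in (2), then it lies on the segment from $z_1(b^*)$ to $z_2(b^*)$. In particular, in the setting of (1), $(D^*,D^*)$ is the unique minimizer of $D_1+D_2$.

**Idea of the proof.** At the minimum sum rate, the messages are nearly independent and each quantizer is nearly efficient. Lemma 6 shows that the reconstruction from an efficient quantizer is essentially no more stable under observation noise than the output of the corresponding Gaussian test channel. Bessel's inequality then gives (2).

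That independent noise obstructs cooperation between long block codes is a theme of Witsenhausen [20] and of Shirani and Pradhan [21]. Lemma 6 is the new quantitative form needed here.

## 2. Tools

Write $|\cdot|$ for the Euclidean or Frobenius norm, $\|U\|^2=\mathbb E|U|^2$, and $\operatorname{mmse}(U|\mathcal A)=\|U-\mathbb E[U|\mathcal A]\|^2$. All random vectors below have moments of every order. The letter $A$ denotes constants that may change from line to line but never depend on $n$ or on the code.

**Subgaussian vectors.** Call $U$ $\sigma$-subgaussian if $\mathbb Ee^{\theta\cdot U}\le e^{\sigma^2|\theta|^2/2}$ for all $\theta$. Conditional expectations and linear contractions preserve this property. By Hölder's inequality, the parameters $\sigma$ add under arbitrary sums. The Donsker–Varadhan inequality with linear test functions gives, for any $T$,
$$\|\mathbb E[U|T]\|^2\le2\sigma^2I(U;T).\tag{3}$$

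**Hermite expansion.** Let $\Pi$ be the orthogonal projection of functions of $X$ onto Hermite degrees at least two. Suppose $X'$ is standard Gaussian and jointly Gaussian with $X$, with $\mathbb EX'X^{\mathsf T}=\varrho I$. If $\mathbb E\Phi(X')=0$, Mehler's formula gives
$$\|\mathbb E[\Phi(X')|X]\|^2\le\varrho^2\|\Phi(X')\|^2,\qquad\|\Pi\,\mathbb E[\Phi(X')|X]\|^2\le\varrho^4\|\Phi(X')\|^2.\tag{4}$$

**Gaussian channels.** Let $Z_\gamma=\gamma Y+B_\gamma$, where $B$ is a standard Brownian motion independent of $(Y,U,\mathcal A)$. The endpoint $Z_\gamma$ is a sufficient statistic for the path up to time $\gamma$. We use the I-MMSE formula [15] and the filtering equation [16]:
$$\tfrac d{d\gamma}I(Y;Z_\gamma|\mathcal A)=\tfrac12\operatorname{mmse}(Y|\mathcal A,Z_\gamma),\tag{5}$$
$$d\,\mathbb E[U|\mathcal A,Z_\gamma]=\operatorname{Cov}(U,Y|\mathcal A,Z_\gamma)\,d\tilde B_\gamma.\tag{6}$$
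Here $d\tilde B_\gamma=dZ_\gamma-\mathbb E[Y|\mathcal A,Z_\gamma]\,d\gamma$ defines a Brownian motion. By Itô's isometry, $\operatorname{mmse}(U|\mathcal A,Z_\gamma)$ is absolutely continuous in $\gamma$, and
$$\tfrac d{d\gamma}\operatorname{mmse}(U|\mathcal A,Z_\gamma)=-\|\operatorname{Cov}(U,Y|\mathcal A,Z_\gamma)\|^2.\tag{7}$$

The next two lemmas are versions of an entropy formula of Eldan and Mikulincer [17] and of Lehec's proof of the logarithmic Sobolev inequality [18]. In both, $\Gamma_\gamma=\operatorname{Cov}(Y|\mathcal A,Z_\gamma)$.

**Lemma 4.** Let $\Lambda=\operatorname{diag}(\lambda_j)$ be positive definite. Suppose $h(Y|\mathcal A)$ is finite and $\operatorname{mmse}(Y_j|\mathcal A)\le1/\lambda_j$ for all $j$. Then
$$\int_0^\infty\big\|(\Lambda+\gamma I)^{1/2}\big(\Gamma_\gamma-(\Lambda+\gamma I)^{-1}\big)\big\|^2d\gamma\le\sum_j\log\frac{2\pi e}{\lambda_j}-2h(Y|\mathcal A).$$

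*Proof.* Let $m_j(\gamma)=\mathbb E(\Gamma_\gamma)_{jj}$. By (7), $m_j'=-\mathbb E(\Gamma_\gamma^2)_{jj}$. The integrand therefore equals
$$\sum_j\Big[-\big((\lambda_j+\gamma)m_j\big)'-m_j+\frac1{\lambda_j+\gamma}\Big].$$
By (5),
$$\int_0^g\sum_jm_j\,d\gamma=2I(Y;Z_g|\mathcal A)\ge2h(Y|\mathcal A)+n\log\frac g{2\pi e}.\tag{8}$$
So the integral in the lemma, taken over $[0,g]$, is at most
$$n-g\sum_jm_j(g)+\sum_j\log\Big(2\pi e\Big(\frac1{\lambda_j}+\frac1g\Big)\Big)-2h(Y|\mathcal A).$$
Inequality (8) also forces $\limsup_{g\to\infty}g\sum_jm_j(g)\ge n$. Let $g\to\infty$ along a sequence attaining this limsup. ∎

**Lemma 5.** If $Y$ is standard Gaussian and $\psi(\gamma)=2I(\mathcal A;Z_\gamma)$, then $\psi(\gamma)\le\gamma(1+\gamma)\psi'(\gamma)$.

*Proof.* We have $\psi=2I(Y;Z_\gamma)-2I(Y;Z_\gamma|\mathcal A)$, so $\psi'=n/(1+\gamma)-\mathbb E\operatorname{tr}\Gamma_\gamma$. By (7),
$$\big((1+\gamma)^2\psi'\big)'=\|(1+\gamma)\Gamma_\gamma-I\|^2\ge0.$$
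Hence $\psi(\gamma)\le(1+\gamma)^2\psi'(\gamma)\int_0^\gamma(1+x)^{-2}dx$, which is the claim. ∎

## 3. Efficient quantizers are noise sensitive

Fix $s>0$ and put $\alpha=s/(1+s)$. Let $X,\xi$ be independent standard Gaussian vectors. Then $Y=\sqrt\alpha\,(X+\xi/\sqrt s)$ is also standard Gaussian. Let $C$ be finite-valued, with $X-Y-C$ a Markov chain. Define
$$f=\mathbb E[X|C],\qquad F=\mathbb E[f|X],\qquad S=\sqrt s\,\mathbb E[\xi|X,C],$$
$$\kappa_j=\mathbb Ef_j^2,\qquad b_j=\mathbb ES_j^2\in[0,s),\qquad\beta_j=\beta(b_j).$$
Differentiating the Gaussian density shows that $S$ is the score $\nabla_x\log p(C|x)$ at $x=X$.

The *deficit* of $C$ is
$$\Delta=I(Y;C|X)+\tfrac12\sum_j\log(1-b_j/s).\tag{9}$$
It equals the expected relative entropy of the law of $\xi$ given $(X,C)$ with respect to the Gaussian law with the same mean and covariance $\operatorname{diag}(1-b_j/s)$. In particular, $\Delta\ge0$.

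We have $\mathbb E[S|X]=0$. The vector $\sqrt s\,\xi-X=-(1+s)(X-\sqrt\alpha Y)$ is independent of $(Y,C)$, so $\mathbb E[S|C]=f$.

If $b_j>0$, put
$$W_j=X_j+S_j/b_j,\qquad q_j=f_j-\kappa_jW_j,\qquad k_j=\kappa_j/\beta_j.$$
Then $\mathbb EW_j^2=1/\beta_j$ and $\mathbb E[W_j|C]=f_j/\beta_j$. If $b_j=0$, then $f_j=0$, and we put $q_j=0$ and $k_j=0$. In both cases
$$\mathbb E[q_j|X]=F_j-\kappa_jX_j,\qquad\|q_j\|^2=\kappa_j(1-k_j).\tag{10}$$
It follows that $0\le k_j\le1$, or equivalently
$$\operatorname{mmse}(X_j|C)\ge\frac1{1+b_j}.\tag{11}$$
This is the estimation bound used by Wang, Chen and Wu [14].

**Lemma 6.** Let $0<\bar b<s$, $\bar\beta=\beta(\bar b)$ and $\eta>0$. There is $A=A(s,\bar b,\eta)$ such that, for every $n$, every $C$ and every $J\subseteq\{1,\dots,n\}$,
$$\sum_{j\in J}\|F_j-\kappa_jX_j\|^2\le(\bar\beta+\eta)\sum_{j\in J}\kappa_j(1-k_j)+A\mathcal E,\tag{12}$$
$$\sum_{j\in J}\|\Pi F_j\|^2\le(\alpha\bar\beta+\eta)\sum_{j\in J}\kappa_j(1-k_j)+A\mathcal E,\tag{13}$$
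where $\mathcal E=\Delta+\#\{j:b_j>\bar b\}$.

*Proof.* Only the joint law of $(X,Y,C)$ matters. We may therefore take $Z_\gamma=\gamma Y+B_\gamma$, with $B$ independent of $(Y,C)$, and set $X=Z_s/\sqrt{s(1+s)}$. Put
$$\tau_j=\frac{(1+s)b_j}{s-b_j},\qquad\bar\tau=\frac{(1+s)\bar b}{s-\bar b},\qquad\Lambda_\gamma=\operatorname{diag}(1+\gamma+\tau_j).$$
Direct calculation gives
$$\beta_j=\frac{\alpha\tau_j}{1+\tau_j},\qquad\operatorname{mmse}(Y_j|X,C)=\frac1{1+s+\tau_j},\qquad2\Delta=\sum_j\log\frac{2\pi e}{1+s+\tau_j}-2h(Y|X,C).$$

Let $q=(q_j)_{j\in J}$ and $u=\mathbb E[q|Y,C]$. Since $\kappa_j\le\min(1,b_j)$, both $q$ and $u$ are $\sigma$-subgaussian with $\sigma=2+\sqrt s$. Also $\|u\|\le\|q\|$.

**Step 1: $q$ is close to $u$.** Define
$$V_\gamma=\Lambda_\gamma\mathbb E[Y|C,Z_\gamma]-Z_\gamma.$$
When $b_j>0$, substitution gives $V_{s,j}=\sqrt\alpha\,\tau_jW_j$. Hence $q_j=f_j-a_jV_{s,j}$, where $a_j=\kappa_j/(\sqrt\alpha\,\tau_j)$, or $a_j=0$ if $b_j=0$. Since $a_j\le1/(1+\tau_j)$,
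$$a_j^2(1+\gamma+\tau_j)\le1+2s\qquad(\gamma\le2s).$$

By (6),
$$dV_\gamma=\big(\Lambda_\gamma\operatorname{Cov}(Y|C,Z_\gamma)-I\big)\,d\tilde B_\gamma.$$
Put $\tilde q_j=f_j-a_jV_{2s,j}$ for $j\in J$. Apply Itô's isometry, and then Lemma 4 with $\mathcal A=\sigma(X,C)$ to the increments of $Z$ after time $s$. This gives
$$\|q-\tilde q\|^2\le2(1+2s)\Delta.$$

The vector $q$ is a function of $(C,Z_s)$. Let $q'$ be the same function of $(C,Z_{2s}-Z_s)$. Given $(Y,C)$, the vectors $q$ and $q'$ are i.i.d. Exchanging the two increments leaves $\tilde q$ unchanged, so $\|q'-\tilde q\|=\|q-\tilde q\|$. Therefore
$$\|q-u\|^2=\tfrac12\|q-q'\|^2\le4(1+2s)\Delta.\tag{14}$$

**Step 2: a weak observation of $u$.** Put $\gamma_0=\max(s,4/\eta)$ and $\mathcal J=[\gamma_0,\gamma_0+1]$. Choose $\epsilon\in(0,1)$ with
$$\big(\sigma^2+15(\gamma_0+2)^2\big)\epsilon\le\eta/4.\tag{15}$$
Let $T_t=tu+B'_t$, where $B'$ is a further independent Brownian motion. Define
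$$\mathcal G=\sigma(Z_\gamma,T_t),\qquad\Sigma=\operatorname{Cov}(u|\mathcal G),$$
$$m(\gamma,t)=\mathbb E\operatorname{tr}\Sigma,\qquad\chi(\gamma,t)=\|\operatorname{Cov}(Y,u|\mathcal G)\|^2.$$
By (7), $\partial_\gamma m=-\chi$ and $\partial_tm=-\|\Sigma\|^2$.

Since $0\le m\le\|u\|^2$, the pigeonhole principle gives $t_*\in\{\epsilon^l:1\le l\le\lceil\epsilon^{-2}\rceil\}$ such that
$$\int_{\mathcal J}\int_{\epsilon t_*}^{t_*}\|\Sigma\|^2\,dt\,d\gamma\le\epsilon^2\|u\|^2.\tag{16}$$
This is a multiscale use of the familiar device of reducing posterior covariances by a weak side observation; see [19]. Note that $1/t_*$ is bounded independently of $n$ and $C$.

**Step 3: a bound on $\chi$.** Let $\gamma\in\mathcal J$ and $0<t\le t_*$. Put
$$\hat Y=\mathbb E[Y|\mathcal G,C],\qquad P=\operatorname{Cov}(\hat Y|\mathcal G),\qquad\Theta=\operatorname{Cov}(\hat Y,u|\mathcal G).$$
The law of total covariance and Jensen's inequality give
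$$\chi\le(1+\epsilon)\|\Theta\|^2+\tfrac2\epsilon\|\operatorname{Cov}(Y,u|\mathcal G,C)\|^2.\tag{17}$$
By (7) and (14),
$$\int_{\mathcal J}\|\operatorname{Cov}(Y,u|\mathcal G,C)\|^2d\gamma\le\operatorname{mmse}(u|X,C)\le\|u-q\|^2\le4(1+2s)\Delta.\tag{18}$$

Next put
$$M_1=\operatorname{Cov}(Y|\mathcal G)-\frac I{1+\gamma},\qquad M_2=\operatorname{Cov}(Y|\mathcal G,C)-\Lambda_\gamma^{-1}.$$
Apply Lemma 4 twice: first with $\mathcal A=\sigma(T_t)$ and $\Lambda=I$, then with $\mathcal A=\sigma(X,C,T_t)$, $\Lambda=\Lambda_s$ and the increments after time $s$. Using data processing and (5) for the channel $u\mapsto T_t$, we obtain
$$\int_{\mathcal J}\|M_1\|^2d\gamma\le2I(Y;T_t)\le t\|u\|^2,$$
$$\int_{\mathcal J}\|M_2\|^2d\gamma\le2\Delta+2I(Y;T_t|X,C)\le2\Delta+t\|u\|^2.$$

Total covariance also gives
$$P=\frac I{1+\gamma}-\Lambda_\gamma^{-1}+M_1-\mathbb E[M_2|\mathcal G]\preceq c(\gamma)I+M,$$
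where
$$c(\gamma)=\frac1{1+\gamma}-\frac1{1+\gamma+\bar\tau},\qquad M=M_1-\mathbb E[M_2|\mathcal G]+\operatorname{diag}(\mathbf 1\{b_j>\bar b\}).$$
The preceding estimates imply
$$\int_{\mathcal J}\|M\|^2d\gamma\le6\big(t_*\|u\|^2+\mathcal E\big).\tag{19}$$

The joint conditional covariance of $(\hat Y,u)$ is positive semidefinite. Hence $\Theta=P^{1/2}O\Sigma^{1/2}$ for some $O$ of operator norm at most one, and
$$|\Theta|^2=\operatorname{tr}(PO\Sigma O^{\mathsf T})\le c(\gamma)\operatorname{tr}\Sigma+|M|\,|\Sigma|.$$
Taking expectations,
$$\|\Theta\|^2\le c(\gamma)m+\frac\epsilon{t_*}\|M\|^2+\frac{t_*}{4\epsilon}\|\Sigma\|^2.\tag{20}$$

Let $\bar m(\gamma)$ and $\bar\chi(\gamma)$ be the averages of $m$ and $\chi$ over $t\in[0,t_*]$. Since $\int_{\mathcal J}\chi\,d\gamma\le\|u\|^2$ for each $t$, the range $t<\epsilon t_*$ contributes at most $\epsilon\|u\|^2$ to $\int_{\mathcal J}\bar\chi\,d\gamma$. On the remaining range, use (16)–(20). The result is
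$$\int_{\mathcal J}(\bar\chi-c\,\bar m)\,d\gamma\le\big(1+1+12+\tfrac12\big)\epsilon\|u\|^2+A\mathcal E\le15\epsilon\|u\|^2+A\mathcal E.\tag{21}$$

**Step 4: conclusion.** By (5),
$$2I(T_{t_*};Z_\gamma)=2I(u;T_{t_*})-2I(u;T_{t_*}|Z_\gamma)=t_*\big(\bar m(0)-\bar m(\gamma)\big).$$
Lemma 5 therefore gives, for almost every $\gamma$,
$$\bar m(0)-\bar m(\gamma)\le\gamma(1+\gamma)\bar\chi(\gamma).$$
By (3) and (5), $\|\mathbb E[u|T_t]\|^2\le\sigma^2t\|u\|^2$. Hence $\bar m(0)\ge(1-\sigma^2\epsilon)\|u\|^2$. Together with (21), this shows that some $\gamma\in\mathcal J$ satisfies
$$(1-\sigma^2\epsilon)\|u\|^2\le\big(1+\gamma(1+\gamma)c(\gamma)\big)\bar m(\gamma)+15\gamma(1+\gamma)\epsilon\|u\|^2+A\mathcal E.$$

The squared correlation between $X_j$ and $Z_{\gamma,j}$ is $\varrho^2=\alpha(1+\gamma)/\gamma$. It satisfies $\varrho^2\le\min(1,\alpha+\eta/4)$, and
$$\frac1{1+\gamma(1+\gamma)c(\gamma)}=1-\frac{\gamma\bar\tau}{(1+\gamma)(1+\bar\tau)}=1-\frac{\bar\beta}{\varrho^2}.$$
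Using $\bar m(\gamma)\le m(\gamma,0)$ and (15), we obtain
$$\|\mathbb E[u|Z_\gamma]\|^2\le\|u\|^2-\bar m(\gamma)\le\Big(\frac{\bar\beta}{\varrho^2}+\frac\eta4\Big)\|u\|^2+A\mathcal E.$$

Since $u-Z_\gamma-X$ is a Markov chain and $\mathbb Eu=0$, (4) gives
$$\|\mathbb E[u|X]\|^2\le(\bar\beta+\tfrac\eta2)\|u\|^2+A\mathcal E,\qquad\|\Pi\,\mathbb E[u|X]\|^2\le(\alpha\bar\beta+\tfrac\eta2)\|u\|^2+A\mathcal E.$$
Finally, replace $u$ by $q$. For this use (14), the bound $\|u\|\le\|q\|$, and $\|x+y\|^2\le(1+\eta')\|x\|^2+(1+1/\eta')\|y\|^2$ with $\eta'$ small. By (10), the resulting inequalities are (12) and (13). ∎

## 4. Proof of Theorem 1

### Achievability

We use successive Wyner–Ziv coding [13] with Gaussian test channels whose outputs have signal-to-noise ratios $b_i^*$ with respect to $X$. For any ordering of the encoders, this scheme has sum rate $R_{\rm CEO}$. The messages of any initial segment $G$ of the ordering give distortion $1/(1+b_G^*)=1-\beta(b_G^*)$.

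For each side decoder $G$, put $G$ first during a fraction $(1-D_G)/\beta(b_G^*)$ of the time, and let that decoder output zero otherwise. Condition (2) says that these fractions sum to at most one.

### Rate accounting

Apply Section 3 to each encoder, writing $f_i,F_i,S_i,b_{ij},\kappa_{ij},\beta_{ij},k_{ij},\Delta_i$ for the resulting quantities.

Section 3 also applies to a set $G$ of encoders, with
$$s_G=\sum_{i\in G}s_i,\qquad\xi_G=\sum_{i\in G}\sqrt{s_i/s_G}\;\xi_i,$$
because $X+\xi_G/\sqrt{s_G}$ is a sufficient statistic of their observations for $X$. Given $(X,C_G)$, the $\xi_i$ are independent, and each has its law given $(X,C_i)$. Consequently
$$S_G=\sum_{i\in G}S_i,\qquad b_{Gj}=\sum_{i\in G}b_{ij},\qquad\Delta_G\le\sum_{i\in G}\Delta_i.$$
The last inequality is data processing under the map $(\xi_i)\mapsto\xi_G$, applied to the relative-entropy form of (9).

Let $d_j=\operatorname{mmse}(X_j|C_1,\dots,C_L)$. By (11) for the set of all encoders, $(b_{\cdot j},d_j)$ lies in the convex set
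$$\Omega=\Big\{(b,d):0\le b_i<s_i,\ \ \big(1+\textstyle\sum_ib_i\big)^{-1}\le d\le1\Big\}.$$
On $\Omega$, the function
$$\ell(b,d)=\sum_ir_i(b_i)+\tfrac12\log\frac1d+\mu^*d$$
is strictly convex and has compact sublevel sets. The Karush–Kuhn–Tucker conditions hold at $(b^*,d^*)$, with multiplier $1/(2\omega(d^*)^2)$ for the lower bound on $d$. So this point is the unique minimizer, and the minimum is $\ell^*=R_{\rm CEO}+\mu^*d^*$. Hence for each $\delta>0$ there is $\zeta=\zeta(\delta)>0$ such that
$$\ell(b,d)\ge\ell^*+\zeta\quad\text{whenever }\max_i|b_i-b_i^*|>\delta.\tag{22}$$

Call coordinate $j$ *bad* if $\max_i|b_{ij}-b_i^*|>\delta$, and *good* otherwise. Let $N$ be the number of bad coordinates, and put
$$\mathcal I=\sum_iH(C_i)-H(C_1,\dots,C_L).$$
The messages are independent given $X$, and (9) gives $H(C_i|X)=\sum_jr_i(b_{ij})+\Delta_i$. Therefore
$$\begin{aligned}\sum_iH(C_i)&=I(X;C_1,\dots,C_L)+\sum_iH(C_i|X)+\mathcal I\\&\ge\sum_j\Big[\tfrac12\log\frac1{d_j}+\sum_ir_i(b_{ij})\Big]+\mathcal I+\sum_i\Delta_i.\end{aligned}\tag{23}$$
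In particular,
$$\sum_iH(C_i)+\mu^*\sum_jd_j\ge n\ell^*+\zeta N+\mathcal I+\sum_i\Delta_i.\tag{24}$$

### Converse

Take a sequence of codes achieving sum rate $R_{\rm CEO}$ and the given distortions. By (24), $\mathcal I$ and every $\Delta_i$ are $o(n)$. For each fixed $\delta$, so is $N$.

If $b_G^*=0$, then $\|f_G\|^2\le nL\delta+N$ for every $\delta$, which forces $D_G=1$. From now on consider only sets $G$ with $\beta_G^*:=\beta(b_G^*)>0$.

Apply (12) to $C_G$, with all coordinates and $\bar b=b_G^*+L\delta$. We have $\mathbb EF_{Gj}X_j=\kappa_{Gj}$, and $\kappa_{Gj}^2\le\bar\beta\kappa_{Gj}k_{Gj}$ for good $j$. Thus
$$\|F_G\|^2=\sum_j\big(\kappa_{Gj}^2+\|F_{Gj}-\kappa_{Gj}X_j\|^2\big)\le(\bar\beta+\eta)\|f_G\|^2+o(n).$$
Since $\delta$ and $\eta$ can be arbitrarily small,
$$\|F_G\|^2\le\beta_G^*\|f_G\|^2+o(n).$$

Each $f_G$ is $1$-subgaussian. For $G\ne G'$, conditional independence and (3) give
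$$|\mathbb E\,F_G\cdot F_{G'}|=|\mathbb E\,f_G\cdot f_{G'}|\le\|\mathbb E[f_G|C_{G'}]\|\,\|f_{G'}\|\le\sqrt{2n\mathcal I}=o(n).$$
Also $\mathbb E\,X\cdot F_G=\|f_G\|^2$. Hence
$$0\le\Big\|X-\sum_G\frac{F_G}{\beta_G^*}\Big\|^2\le n-\sum_G\frac{\|f_G\|^2}{\beta_G^*}+o(n).$$
Since $\|f_G\|^2\ge n(1-D_G)-o(n)$, this proves (2). ∎

## 5. Proof of Theorem 2

For Theorem 2, errors of size $o(n)$ are not enough. We need an error that is linear in the losses in (24). The factor $\alpha<1$ in (13) provides this.

By symmetry, assume that the extra rate weight is $\nu R_1$. Fix any code of any blocklength, and let $K_i=\mathbb Ef_if_i^{\mathsf T}$. The model is invariant under a common rotation of $X,\xi_1,\xi_2$, so we may choose coordinates in which **$K_1$ is diagonal**.

Put $\alpha_i=s_i/(1+s_i)$. Fix $\vartheta\in(\max_i\alpha_i,1)$, and put $\vartheta'=(1+\vartheta)/2$ and $c_0=1-\vartheta'$. Write $\underline\beta_i=\beta(b_i^*-\delta)$ and $\bar\beta_i=\beta(b_i^*+\delta)$. Choose $\delta,\eta>0$ so small that
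$$0<b_i^*-\delta,\qquad b_i^*+\delta<s_i,\qquad\frac1{d^*}+2\delta<2\mu^*,\qquad(\alpha_i\bar\beta_i+\eta)\bar\beta_i\le\vartheta\underline\beta_i^2.\tag{25}$$
In this section, put
$$v_j=k_{1j}(1-k_{1j})+k_{2j}(1-k_{2j}),\qquad\mathcal E=\mathcal I+\Delta_1+\Delta_2+N.$$
Here $\mathcal I=I(C_1;C_2)$.

**Lemma 7.** $\displaystyle\sum_{j\text{ good}}(k_{1j}+k_{2j}+c_0v_j-1)_+\le A\mathcal E.$

*Proof.* Let
$$J=\{j\text{ good}:2k_{1j}k_{2j}>\vartheta'v_j\},\qquad p=\sum_{j\in J}k_{1j}k_{2j}.$$
The identity
$$k_{1j}+k_{2j}+c_0v_j-1=2k_{1j}k_{2j}-\vartheta'v_j-(1-k_{1j}-k_{2j})^2$$
shows that the sum in the lemma is at most $2p$. We bound $p$ by estimating $\sum_J\mathbb Ef_{1j}f_{2j}$ from both sides.

*Lower bound.* The degree-one Hermite part of $F_i$ is $K_iX$. Since $K_1$ is diagonal,
$$\mathbb Ef_{1j}f_{2j}=\mathbb EF_{1j}F_{2j}=\kappa_{1j}\kappa_{2j}+\mathbb E(\Pi F_{1j})(\Pi F_{2j}).$$
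By (13) and (25),
$$\sum_{j\in J}\|\Pi F_{ij}\|^2\le\vartheta\underline\beta_i^2\sum_{j\in J}k_{ij}(1-k_{ij})+A\mathcal E.$$
The arithmetic–geometric mean inequality and the definition of $J$ now give
$$\sum_J\mathbb Ef_{1j}f_{2j}\ge\underline\beta_1\underline\beta_2\Big(p-\frac\vartheta2\sum_Jv_j\Big)-A\mathcal E\ge\underline\beta_1\underline\beta_2\Big(1-\frac\vartheta{\vartheta'}\Big)p-A\mathcal E.\tag{26}$$

*Upper bound.* Let $J_1=\{j\in J:k_{1j}\ge k_{2j}\}$. For $j\in J_1$,
$$2k_{1j}^2\ge2k_{1j}k_{2j}>\tfrac12k_{1j}(1-k_{1j}).$$
Thus $k_{1j}>1/5$, and $\kappa_{2j}\le k_{2j}\le5k_{1j}k_{2j}$. By Cauchy–Schwarz and (3),
$$\sum_{J_1}\mathbb Ef_{1j}f_{2j}\le\|\mathbb E[f_1|C_2]\|\Big(\sum_{J_1}\kappa_{2j}\Big)^{1/2}\le\sqrt{10\,\mathcal I\,p}.$$
The same bound holds on $J\setminus J_1$, with the encoders exchanged.

Together with (26), this gives $p\le A\sqrt{\mathcal Ip}+A\mathcal E$. Hence $p\le A\mathcal E$. ∎

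**Lemma 8.** $I(X;C_1)\ge\sum_j\iota_j$, where
$$\iota_j=\max\Big\{\tfrac12\log\frac1{1-\kappa_{1j}},\ \ \tfrac12\log\frac1{d_j(1+b_{2j})}\Big\}.$$

*Proof.* Let $E$ be the set of coordinates where the first term attains the maximum. The Gaussian maximum-entropy bound gives $I(X_E;C_1)\ge\sum_{j\in E}\iota_j$. Since $C_1-X-C_2$ is a Markov chain,
$$\begin{aligned}I(X_{E^c};C_1|X_E)&\ge I(X_{E^c};C_1|X_E,C_2)\\&\ge\sum_{j\notin E}\Big[h\big(X_j\,\big|\,(X_l)_{l\ne j},C_2\big)-\tfrac12\log(2\pi e\,d_j)\Big].\end{aligned}$$
The conditional density of $X_j$ in this expression has score $S_{2j}-X_j$, whose mean square is $1+b_{2j}$. Stam's inequality [22] states that a scalar density with Fisher information $\mathsf J$ has entropy at least $\frac12\log(2\pi e/\mathsf J)$. By this and Jensen's inequality, the conditional entropy above is at least $\frac12\log\frac{2\pi e}{1+b_{2j}}$. Add the two bounds using the chain rule. ∎

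**Completion of the proof.** Let $\mathcal L_{\min}=\inf_{\mathcal S}\mathcal L$, and let $\mathcal L_{\rm code}$ be the value of $\mathcal L$ at the rates and distortions of our code. By (23) and Lemma 8,
$$n\mathcal L_{\rm code}\ge\sum_j\ell_j+\mathcal I+\Delta_1+\Delta_2,$$
where
$$\ell_j=\sum_ir_i(b_{ij})+\tfrac12\log\frac1{d_j}+\nu\big(r_1(b_{1j})+\iota_j\big)+\sum_{i=1}^2\mu_i(1-\kappa_{ij})+\mu_0d_j.$$

*Bad coordinates.* By (22), $\ell_j\ge\ell^*+\zeta-\varepsilon$. On the other hand,
$$\mathcal L_{\min}\le\mathcal L(z_1(b^*))\le\ell^*+3\varepsilon+\varepsilon^2R_{\rm CEO}.$$
So $\ell_j\ge\mathcal L_{\min}+\zeta/2$ when $\varepsilon$ is small.

*Good coordinates.* Drop the index $j$ from $b_{ij},k_{ij},\beta_{ij},d_j,v_j$. Bound the maximum $\iota_j$ below by the average with weights $k_1$ and $1-k_1$. Since $(1-k_1\beta_1)(1+b_1)=1+b_1(1-k_1)$,
$$\iota_j\ge\frac{k_1}2\log(1+b_1)+\frac{1-k_1}2\log\frac1{d(1+b_2)}-\frac{s_1}2v.$$
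The resulting lower bound on $\ell_j$ has derivative at least $\mu_0-(1+\nu)/(2d)$ with respect to $d$. By (25), for small $\varepsilon$ this is positive throughout $d\ge1/(1+b_1+b_2)$. Replacing $d$ by this lower limit gives
$$\ell_j\ge k_1\mathcal L(z_1(b))+(1-k_1)\mathcal L(z_2(b))-\frac{\nu s_1}2v-\mu_2\beta_2(k_1+k_2-1).$$
If $\varepsilon s_1/2\le c_0\underline\beta_2$, then $\nu s_1/2\le c_0\mu_2\beta_2$. Hence
$$\ell_j\ge\mathcal L_{\min}-\varepsilon\,(k_1+k_2+c_0v-1)_+.$$

Summing over all coordinates and applying Lemma 7,
$$n\mathcal L_{\rm code}\ge n\mathcal L_{\min}+\frac\zeta2N+\mathcal I+\Delta_1+\Delta_2-\varepsilon A\mathcal E.$$
The constants $A$ and $\zeta$ do not depend on $\varepsilon$. Choosing $\varepsilon A\le\min(1,\zeta/2)$ gives $\mathcal L_{\rm code}\ge\mathcal L_{\min}$. Since $\mathcal S\subseteq\mathcal Q$, the theorem follows. ∎

## 6. Proof of Corollary 3

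We use an elementary fact. Let $\mathcal T'\subseteq\mathcal Q'$, where $\mathcal T'$ is closed, convex and upward closed. Suppose $\mathcal T'$ has a unique inward unit normal $w$ at a boundary point $z$. Suppose also that every nonnegative linear functional near $w$ has the same infimum on both sets. Then the two sets coincide near $z$.

Indeed, otherwise there are points $y_l\in\mathcal Q'\setminus\mathcal T'$ tending to $z$. The unit vector from $y_l$ to its nearest point of $\mathcal T'$ is nonnegative and strictly separates $y_l$ from $\mathcal T'$. Every limit point of these vectors is an inward normal at $z$. So they tend to $w$, contradicting the hypothesis.

**(a)** Work in the coordinates $(R_1+R_2,D_1,D_2,D_0)$. Let $(w_0,\mu_1,\mu_2,\mu_0)\ge0$ be an inward normal to the image of $\mathcal T$ at $(R_{\rm CEO},D_1,D_2,d^*)$.

This point dominates a mixture of $z_1(b^*)$ and $z_2(b^*)$. So one of them, say $z_1(b^*)$, minimizes the functional over $\mathcal S$. Differentiating in $b_2$ gives $\mu_0=w_0\mu^*$. Differentiating in $b_1$ then gives $\mu_1=0$, and comparison with $z_2(b^*)$ gives $\mu_2=0$.

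Thus the normal is proportional to $(1,0,0,\mu^*)$. Apply Theorem 2 with $\nu=0$ and the fact above.

**(b)** Write $r=r_1=r_2$. For the stated $b_1>b_2$, put
$$\mu_0=\frac1{2d^*}+\frac{r'(b_2)}{(d^*)^2},\qquad\mu_1=\mu_2=(1+b_1)^2\big(r'(b_1)-r'(b_2)\big)>0,\qquad\nu=0.$$
The function
$$(x,d)\mapsto r(x_1)+r(x_2)+\tfrac12\log\frac1d+\mu_0d+\frac{\mu_1}{1+x_1}$$
is convex on $\Omega$ and satisfies the Karush–Kuhn–Tucker conditions at $(b,d^*)$. Hence $z_1(b_1,b_2)$ and its mirror image $z_2(b_2,b_1)$ minimize $\mathcal L$ on $\mathcal S$. Their midpoint $z$ has equal rates, the stated sum rate, and distortions $(D,D,d^*)$.

As $D\uparrow D^*$, $(\mu_1,\mu_2,\mu_0)\to(0,0,\mu^*)$. So Theorem 2 proves the formula. The inequality $R_{\rm sum}>R_{\rm CEO}$ follows from the strict convexity of $r$.

Any normal to $\mathcal T$ at $z$ annihilates the tangent planes of the surfaces $z_1$ and $z_2$ at these two points. The space of functionals with this property is invariant under exchanging the encoders, so it splits into symmetric and antisymmetric parts.

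- For an antisymmetric functional $a(R_1-R_2)+a'(D_1-D_2)$, differentiating along $z_1$ in $b_2$ gives $a=0$. Differentiating in $b_1$ then gives $a'=0$.
- For a symmetric functional, the two derivative conditions force it to be a multiple of $\mathcal L$.

So the normal is unique. Because $\mu_1=\mu_2>0$, every nearby functional satisfies the hypotheses of Theorem 2 after rescaling its smaller rate weight to one. Hence $\mathcal Q=\mathcal T$ near $z$.

**(c)** Let $z$ be the given point. Let $\bar z$ be the point of the segment with the same distortions. Put
$$g=R_1(z_1(b^*))-R_1(z_2(b^*))>0,\qquad\mathcal M=\varepsilon R_1+\frac{(1+\varepsilon g)D_1}{\beta(b_1^*)}+\frac{D_2}{\beta(b_2^*)}.$$
The functional $\mathcal M$ is nonnegative on $\mathcal S$ and constant on the segment.

For small $t>0$, Theorem 2 applies to $\mathcal L_t=R_1+R_2+\mu^*D_0+t\mathcal M$. By (22) and continuity,
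$$\inf_{\mathcal S}\mathcal L_t=\ell^*+t\mathcal M(\bar z)+o(t).$$
Since $\mathcal L_t(z)=\ell^*+t\mathcal M(z)$, we get $\mathcal M(z)\ge\mathcal M(\bar z)$, that is, $R_1(z)\ge R_1(\bar z)$. Symmetrically, $R_2(z)\ge R_2(\bar z)$. The sum rates agree, so $z=\bar z$.

In the symmetric case, only the midpoint of the segment has $R_1=R_2$. ∎

## 7. What remains open

Theorem 1 is explicit and holds for all parameters. Theorem 2 is local, and the $\varepsilon$ produced by the proof is very small. The full region $\mathcal Q$ is not determined here. Neither is the boundary of the equal-rate side-distortion region of [1, §V-C] away from its symmetric point.
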